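\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\def\Qb{{\overline{\mathbb Q}}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\fr{{\mathfrak r}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}

\title[Non-Tate periods of Bianchi IX instantons]
{Modular Curves and non-Tate Periods in Bianchi IX gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
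We show that, after integration in time, the heat kernel coefficients of the Dirac--Laplacian on Hitchin's compact Bianchi IX gravitational instanton with cone angle $2\pi/(N-2)$ are periods of the modular curve $X_1(N)$. They are all periods of mixed Tate $1$-motives if and only if $N\leq 10$ or $N=12$. For every other $N$, the coefficient $a_6$ is transcendental and is not a linear combination, with algebraic coefficients, of $1$ and logarithms of algebraic numbers. For odd $N$, where the instanton is spin, we determine the simple abelian varieties that occur in the expansion: they are exactly those attached to the weight two newforms $f$ of level dividing $N$ with $L(f,1)\neq 0$. Every elliptic curve over $\Q$ occurs for some $N$.
\end{abstract}

\maketitle

\section{Introduction}

Two arithmetic structures are known in the asymptotic expansion of the spectral action of \cite{CCact} on Bianchi IX spacetimes. Building on the rationality theorem of \cite{FFM1} and on the Robertson--Walker case treated in \cite{FM}, Fan, Fathizadeh and Marcolli proved in \cite{FFM3} that, at a fixed time and for algebraic values of the scaling factors and their derivatives, the Seeley-deWitt coefficients are periods of mixed Tate motives. In \cite{FFM2} they proved that, for the gravitational instantons of \cite{Tod}, \cite{Hit1}, \cite{BaKo}, the same quantities are meromorphic modular forms as functions of time. The closing remark of \cite{FFM3} places these two structures side by side.

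Both results concern densities, while the coefficients of the spectral action are the time integrals of these densities. In this paper we ask whether the integrated coefficients remain mixed Tate on solutions of the Einstein equations, and which motives appear when they do not. The analogous question for Feynman integrals led to the results of \cite{BeBr} and \cite{BrSch}.

\smallskip

We answer the question for Hitchin's compact instantons $\cH_N$, $N\geq 3$, see \cite{Hit2}. These are $SO(3)$-invariant self-dual Einstein orbifold metrics on $S^4$, with cone angle $2\pi/(N-2)$ along a real projective plane. The first is the round sphere, and the second is the quotient of $\C\P^2$ by complex conjugation. Up to scale, $\cH_N$ is the only invariant Einstein metric on its orbifold \cite{Bro}. We fix the scale by ${\rm Ric}=3g$, so that the integrated coefficients $a_{2n}(\cH_N)$ depend on no continuous parameter. We prove the following.
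\begin{itemize}
\item Every $a_{2n}(\cH_N)$ is the integral, between the cusps $0$ and $\infty$, of a rational differential on $X_1(N)$ defined over $\Q$ (Proposition~\ref{periodprop}).
\item For odd $N$, a simple abelian variety occurs in these periods if and only if it is attached to a newform $f$ of level dividing $N$ with $L(f,1)\neq 0$, and it then occurs already in $a_6$. For even $N$ this condition is still necessary, and it is sufficient for the newforms of level $N$ (Theorem~\ref{mainthm}).
\item All the coefficients are periods of mixed Tate $1$-motives if $N\leq 10$ or $N=12$. For every other $N$ the coefficient $a_6$ is not such a period (Theorem~\ref{Tatethm}).
\end{itemize}
Here an abelian variety is said to occur in a number when it is a factor of \emph{every} $1$-motive having that number as a period. The statements therefore concern the numbers themselves, independently of any integral representation, and they are unconditional.

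\smallskip

The proof starts from an expression of the metric in terms of weight one Eisenstein series. The differential that computes $a_6$ has poles at the zeros of these series, and we find its residues in closed form. We then choose a prime $p$ at which some of the poles collide with a cusp, and we use the inertia group at $p$ to show that the residue divisor survives in the relevant quotients of the Jacobian. The analytic subgroup theorem of \cite{Wu}, in the form given in \cite{HW}, turns this into a statement about the period. The link between periods of the third kind and non-torsion divisor classes goes back to Waldschmidt and Scholl; see \cite{Bru} for its use on modular curves. Our use of the first Fourier coefficient of a cusp form is modelled on Mazur's formal immersion argument \cite{Maz}.

\section{Bianchi IX instantons and Eisenstein series}

The metrics in this section are those of \cite{Tod}, \cite{Hit1}, \cite{Hit2}, \cite{BaKo}. We derive them in coordinates where the curvature is a rational function. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and the $\sigma_i$ are left-invariant forms with $d\sigma_i=\sigma_j\wedge\sigma_k$.

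\subsection{The instanton equations}

Consider three functions $t_i$ of a time variable $\nu$ satisfying
\begin{equation}\label{ODE}
t_i'=t_i(1+t_i)(t_j+t_k-t_i).
\end{equation}
We write $v_i=1+t_i$, $H_i=t_iv_i$, $T=t_1t_2t_3$, $V=v_1v_2v_3$, and
$$ m_i^+=t_jt_k,\qquad m_i^-=H_j+H_k-H_i-t_jt_k. $$

\begin{lem}\label{Einstein}
Suppose that $T$, $V$ and the $H_i$ are positive. The metric
\begin{equation}\label{metric}
g=T\,d\nu^2+\sum_{i=1}^3\frac{H_i}{V}\,\sigma_i^2
\end{equation}
has ${\rm Ric}=3g$, $W^+=0$, and volume form $(T/V)\,d\nu\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. The eigenvalues $W_i$ of $W=W^-$ are given by
\begin{equation}\label{Weyl}
\begin{aligned}
TW_i&=m_i^-H_i-m_j^-m_k^--T\\
&=v_i^2(1-v_i)(2v_i-v_j-v_k)+(v_j-v_k)^2\big((v_j+v_k)(v_j+v_k-v_i-1)+v_i^2\big).
\end{aligned}
\end{equation}
Both $(T/V)\,d\nu$ and $\tr(W^2)\,(T/V)\,d\nu$ are differentials of symmetric functions in $\Q(t_1,t_2,t_3)$.
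\end{lem}

\proof Put $b_i=\sqrt{H_i/V}$ and $d\rho=Vb_1b_2b_3\,d\nu$, so that $g=d\rho^2+\sum b_i^2\sigma_i^2$. The bundles $\Lambda^\pm$ have frames $\Sigma_i^\pm=\pm b_i\,d\rho\wedge\sigma_i+b_jb_k\,\sigma_j\wedge\sigma_k$. Their Levi-Civita connection forms $A_i$ are characterized by $d\Sigma_i=A_j\wedge\Sigma_k-A_k\wedge\Sigma_j$. For $A_i=c_i^\pm\sigma_i$ with $c_i^\pm=m_i^\pm/(Vb_jb_k)$, this condition reads
$$ \pm(\log b_jb_k)'=H_i-m_j^\pm-m_k^\pm . $$
It holds because \eqref{ODE} gives $(\log b_jb_k)'=H_i-t_i(t_j+t_k)$. The curvature is
$$ dA_i-A_j\wedge A_k=dc_i^\pm\wedge\sigma_i+(c_i^\pm-c_j^\pm c_k^\pm)\,\sigma_j\wedge\sigma_k, $$
and we have
$$ \lambda_i^\pm:=\frac{c_i^\pm-c_j^\pm c_k^\pm}{b_jb_k}=\frac{m_i^\pm H_i-m_j^\pm m_k^\pm}{T}. $$
Now $\lambda_i^+=1$, and $(\log c_i^+)'=t_i$ gives $dc_i^+=b_i\,d\rho$. The curvature of $\Lambda^+$ is thus $\Sigma_i^+$, as on the unit sphere, which means that ${\rm Ric}=3g$ and $W^+=0$. The curvature of $\Lambda^-$ is then $\lambda_i^-\Sigma_i^-$ with $\lambda_i^-=1+W_i$, which gives \eqref{Weyl}. The last assertion follows from the Chern--Simons identities
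$$ d\Big(\frac12\sum_i(c_i^\pm)^2-c_1^\pm c_2^\pm c_3^\pm\Big)=\pm\sum_i(\lambda_i^\pm)^2\,\frac TV\,d\nu . $$
\endproof

\subsection{Eisenstein series of weight one}

Let $z=r+s\tau$ with $(r,s)\in\R^2$, and let $q=e^{2\pi i\tau}$. Hecke's form of weight one is
$$ Z(r,s)=\frac{1}{2\pi i}\big(\zeta(z)-r\eta_1-s\eta_2\big), $$
where $\zeta$ is the Weierstrass function of $\Z+\Z\tau$ and $\eta_1,\eta_2$ are its quasi-periods. It is odd and $\Z^2$-periodic in $(r,s)$. Its zeros and its relation to Hitchin's Painlev\'e equation are studied in \cite{CKLW}. For $(r,s)\notin\frac12\Z^2$ we set
$$ Z_0=Z(r,s),\quad Z_1=Z(r+\tfrac12,s),\quad Z_2=Z(r,s+\tfrac12),\quad Z_3=Z(r+\tfrac12,s+\tfrac12), $$
and $Q=Z_1Z_2Z_3$. For $0<s<1/2$, in the variables $\alpha=e^{2\pi iz}$ and $\beta=q^{1/2}/\alpha$, the Fourier expansions are
\begin{equation}\label{Zexp}
\begin{array}{ll}
Z_0=s-\frac12-L(\alpha,\beta),\quad & Z_2=s+L(\beta,\alpha),\\[1mm]
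Z_1=s-\frac12-L(-\alpha,\beta),\quad & Z_3=s+L(-\beta,\alpha),
\end{array}
\end{equation}
where
$$ L(x,y)=\sum_{m\geq1}\frac{x^m(1-y^{2m})}{1-(xy)^{2m}}\ \in\ x\cdot\Z[[x,y^2]]^\times . $$
For $s=0$, where $\alpha=e^{2\pi ir}$ is constant, they are
\begin{equation}\label{Zexp0}
Z_0=\frac{\alpha+1}{2(\alpha-1)}+O(q),\quad Z_1=\frac{\alpha-1}{2(\alpha+1)}+O(q),\quad Z_{2},Z_3=\pm(\alpha^{-1}-\alpha)q^{1/2}+O(q).
\end{equation}
Here the omitted coefficients lie in $\Z[\alpha^{\pm1}]$, and $q^{1/2}\mapsto-q^{1/2}$ fixes $Z_0,Z_1$ and exchanges $Z_2,Z_3$.

\begin{lem}\label{ZODE}
For fixed $(r,s)$, a solution of \eqref{ODE} is given by
\begin{equation}\label{solution}
t_i=\frac{Z_0}{Z_i}-1,\qquad d\nu=-\frac{Q}{Z_0}\,\frac{dq}{q}.
\end{equation}
\end{lem}

\proof Normalize $\wp$ and $\wp'$ by dividing them by $(2\pi i)^2$ and $(2\pi i)^3$, so that $\wp'^2=4\prod(\wp-e_i)$ with $\sum e_i=0$. Let $\vartheta=q\frac{d}{dq}-\frac{E_2}{12}$ be the Serre derivative in weight one. The addition formula for $\zeta$ and the heat equation for theta functions give the classical identities
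\begin{equation}\label{classical}
Z_i-Z_0=\frac{\wp'(z)}{2(\wp(z)-e_i)},\qquad \vartheta Z_0=-\wp(z)Z_0-\tfrac12\wp'(z).
\end{equation}
Let $\Pi(X)=\prod_{a=0}^3(X-Z_a)=X^4-\epsilon_1X^3+\epsilon_2X^2-\epsilon_3X+\epsilon_4$. The first identity gives $\Pi'(Z_0)=-\wp'(z)/2$ and $\Pi''(Z_0)=6\wp(z)$. Translation of $z$ by half-periods permutes the $Z_a$, so for all $a$ we obtain
\begin{equation}\label{Serre}
\vartheta Z_a=\Pi'(Z_a)-\tfrac16Z_a\Pi''(Z_a)=2Z_a^3-2\epsilon_1Z_a^2+\tfrac53\epsilon_2Z_a-\epsilon_3 .
\end{equation}
It follows that
$$ q\frac{d}{dq}\log v_i=(Z_0-Z_i)Z_jZ_k\Big(\frac1{Z_0}+\frac1{Z_i}-\frac1{Z_j}-\frac1{Z_k}\Big)=-\frac{Q}{Z_0}\,t_i(t_j+t_k-t_i). $$
\endproof

By \eqref{classical} the four values $Z_a$ are distinct at every point of the upper half plane. By \eqref{Serre} the zeros of each $Z_a$, and hence those of $Q$, are simple.

\subsection{The compact instantons}

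\begin{prop}\label{Hitchin}
Let $N\geq3$, $(r,s)=(0,1/N)$ and $\tau\in i\R_{>0}$. Then \eqref{metric} and \eqref{solution} define a Riemannian metric on $i\R_{>0}\times SO(3)/(\Z/2)^2$, whose completion is $\cH_N$.
\end{prop}

\proof We have $0<\alpha,\beta<1$, so $Z_0<0<Z_2$ by \eqref{Zexp}. The real function $s\mapsto Z(\frac12,s)$ vanishes at $0$ and $\frac12$. Its second derivative is a nonzero multiple of $\wp'(\frac12+s\tau)$, which has no zero in between. Thus $Z_1$ and $Z_3$ never vanish. Letting $q\to0$ to find the signs, we get $t_1>0$ and $v_2,v_3<0$. Hence $T$, $V$ and the $H_i$ are positive, and $\nu$ increases as $\tau$ goes from $0$ to $i\infty$.

We use the usual smoothness conditions at an orbit where $\sigma_1$ collapses. Suppose that $d\rho/dw$, $b_1/w$, $b_2^2+b_3^2$ and $(b_2^2-b_3^2)/w^k$ are even analytic functions of a coordinate $w$, that the first three do not vanish at $w=0$, and that $|db_1/d\rho|=2/k$ there. Then the metric extends over $\R\P^2$ as an orbifold metric with cone angle $2\pi/k$.

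At $\tau=i\infty$ take $w=q^{1/(2N)}$, so that $\alpha=w^2$ and $\beta=w^{N-2}$. By \eqref{Zexp}, $t_1\sim cw^2$ with $c=4N/(N-2)$, and $v_2,v_3\to-(N-2)/2$. This gives
$$ d\rho^2\sim c\,dw^2,\qquad b_1^2\sim\frac{4cw^2}{(N-2)^2},\qquad b_2^2,b_3^2\to\frac{N}{N-2}. $$
Since $\beta\mapsto-\beta$ exchanges the indices $2$ and $3$, the conditions hold with $k=N-2$.

At $\tau=0$ we apply $\tau\mapsto-1/\tau$. This exchanges the indices $1$ and $2$ and replaces $(r,s)$ by $(\pm1/N,0)$. In the new labelling, with $w=q^{1/2}$ and $c=\sin^2(\pi/N)$, the expansions \eqref{Zexp0} give $t_1\to-1/c$, $v_2\sim-v_3\sim1/(8cw)$ and $d\nu\sim32c^2w\,dw$. Therefore
$$ d\rho^2\sim16c\,dw^2,\qquad b_1^2\sim64cw^2,\qquad b_2^2,b_3^2\to\tan^2(\pi/N), $$
and the conditions hold with $k=1$. Different directions collapse at the two ends, so the completion is $S^4$ with its irreducible $SO(3)$-action. By Lemma~\ref{Einstein} and the uniqueness statement \cite[Theorem~1.2]{Bro}, the metric is Hitchin's. It is self-dual for the opposite orientation.
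\endproof

\section{Seeley-deWitt coefficients and modular periods}

Write the fibre trace of the heat kernel of $D^2$ on the diagonal as $(4\pi\varepsilon)^{-2}\sum_n h_{2n}\,\varepsilon^n$, asymptotically as $\varepsilon\to0^+$. As in \cite{FFM3}, the Seeley-deWitt coefficients are the integrals of these local densities,
\begin{equation}\label{a2n}
a_{2n}(\cH_N)=\frac1{16\pi^2}\int_{\cH_N}h_{2n}\,d{\rm vol}.
\end{equation}
This definition needs no global spin structure. Remark~\ref{conerem} compares it with the heat trace of the orbifold.

\subsection{The coefficients as period integrals}

Let $X=X_1(N)$ be the compactification, over $\Q$, of the moduli curve $Y$ of elliptic curves with a point of order $N$. We uniformize it by $\tau\mapsto(\C/(\Z+\Z\tau),\tau/N)$. The cusp $\infty$ is then rational, with rational parameter $u=q^{1/N}$, and the usual Fourier expansions of forms on $\Gamma_1(N)$ are expansions in $u$. We refer to \cite{DI} for standard facts about $X$. Let $\gamma$ be the path in $X$ given by the imaginary axis, from $0$ to $\infty$.

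\begin{prop}\label{periodprop}
For every $n$ there is a rational differential $\omega_{2n}$ on $X$, defined over $\Q$ and regular along $\gamma$ and at its endpoints, with $a_{2n}(\cH_N)=\int_\gamma\omega_{2n}$.
\end{prop}

\proof The density $h_{2n}$ is a universal rational linear combination of complete contractions of the curvature and its covariant derivatives. Computing in the frame dual to $d\nu,\sigma_1,\sigma_2,\sigma_3$ and using \eqref{ODE}, we find $h_{2n}\in\Q(t_1,t_2,t_3)$. This function is symmetric, since every permutation of the $\sigma_i$ is induced, up to signs, by an automorphism of $SO(3)$. By \eqref{solution},
$$ \omega_{2n}=\frac18\,h_{2n}\,\frac TV\,d\nu $$
is a meromorphic differential on $X$. Its expansion in $u$ has rational coefficients by \eqref{Zexp}, so it is defined over $\Q$. The integral of $\sigma_1\wedge\sigma_2\wedge\sigma_3$ over $SO(3)/(\Z/2)^2$ is $2\pi^2$, which gives the formula. Finally, $h_{2n}$ is bounded on $\cH_N$. Hence $\omega_{2n}$ is absolutely integrable along $\gamma$ and has no pole on its closure.
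\endproof

\subsection{The cubic term}

The same argument applies to the differential
\begin{equation}\label{omega}
\omega=W_1W_2W_3\,\frac TV\,d\nu .
\end{equation}

\begin{prop}\label{a6prop}
The number $a_6(\cH_N)-\frac1{1260}\int_\gamma\omega$ is algebraic.
\end{prop}

\proof Write $\equiv$ for equality modulo divergences of smooth vector fields and rational linear combinations of $1$ and $\tr(W^2)$. Divergences integrate to zero. By the last part of Lemma~\ref{Einstein}, the densities $1$ and $\tr(W^2)$ give exact differentials on $X$ defined over $\Q$, so they contribute algebraic numbers to \eqref{a2n}. It is therefore enough to show that $h_6\equiv\frac2{315}\det W$.

Let $I_1=R_{abcd}R_{cdef}R_{efab}$ and $I_2=R_{abcd}R_{aecf}R_{bedf}$, with $R_{1212}>0$ on the sphere. On our Einstein metric, Gilkey's formula \cite{Gil} for the corresponding density of the scalar Laplacian reduces to
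$$ h_6^{\rm scal}\equiv\frac1{7!}\Big(9|\nabla R|^2+12\langle R,\nabla^a\nabla_aR\rangle+\frac{44}9I_1+\frac{80}9I_2\Big). $$
The Bianchi identities give $|\nabla R|^2\equiv-\langle R,\nabla^a\nabla_aR\rangle\equiv I_1+4I_2$. Diagonalizing $W$ gives $I_1\equiv24\det W$ and $I_2\equiv12\det W$. Hence $h_6^{\rm scal}\equiv\frac1{630}\det W$.

We have $D^2=\nabla^*\nabla+3$. On the half-spinor bundle associated with $\Lambda^+$, the curvature is a parallel self-dual form. The terms of Gilkey's formula that involve this curvature or the constant potential are then $\equiv0$, so this bundle contributes $2h_6^{\rm scal}$. The derivative in $\varepsilon$ of the pointwise supertrace of $e^{-\varepsilon D^2}$ is a divergence, by the local McKean--Singer argument. Thus for $n\neq2$ the two half-spinor bundles contribute equally to $h_{2n}$ modulo divergences, and $h_6\equiv4h_6^{\rm scal}$.
\endproof

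\subsection{The residues}

By \eqref{Weyl}, each $W_i$ vanishes to order at least three at a zero of $Z_0$, so $\omega$ is regular there. The poles of $\omega$ on $Y$ are therefore among the zeros of $Q$. Define a symmetric polynomial $S(t_2,t_3)$, in terms of $x=(t_2+t_3)/2$ and $y=(t_2-t_3)^2/4$, by
\begin{equation}\label{Spoly}
\begin{aligned}
S={}&x^2y\,(846+2032x+1433x^2+274x^3)\\
&+y^2(306+1744x+1710x^2+220x^3)-y^3(71+494x).
\end{aligned}
\end{equation}

\begin{prop}\label{resprop}
Let $N\geq5$, and let $P\in Y$ be a zero of $Z_i$, with $i\in\{1,2,3\}$. The residue of $\omega$ at $P$ is $-\frac{64}{63}R(P)$, where
\begin{equation}\label{Rdef}
R(P)=\frac{S(t_j,t_k)}{t_j^2\,t_k^2\,v_j\,v_k}\,(P).
\end{equation}
\end{prop}

\proof Take $i=1$ and $t=t_1$. Then $1/t$ is a local coordinate at $P$, while $t_2,t_3,v_2,v_3$ are regular and nonzero. By \eqref{Weyl} we have $TW_1=2F_1$ and $T^2(W_2-W_3)^2=4yF_2^2$, where
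\begin{align*}
F_1&=t(1+t)^2(x-t)+2y\big(t^2-2xt+(1+2x)^2\big),\\
F_2&=t^3-(2+6x)t^2-(3+8x+4y)t+2(1+2x)(2x^2+3x+4y).
\end{align*}
Since $\sum W_i=0$, this gives $\omega=2F_1(F_1^2-yF_2^2)\,d\nu/(T^2V)$. Expanding, we have $F_1(F_1^2-yF_2^2)=-\sum_m s_mt^{12-m}$, with
\begin{align*}
s_0&=1,\qquad s_1=6-3x,\qquad s_2=15-18x+3x^2-7y,\\
s_3&=20-45x+18x^2-x^3-y(22-37x),\\
s_4&=15-60x+45x^2-6x^3-y(33-86x+102x^2)+22y^2,\\
s_5&=6-45x+60x^2-15x^3-y(52+33x+384x^2-80x^3)-176xy^2,\\
s_6&=1-18x+45x^2-20x^3-y(73+188x+274x^2-608x^3-88x^4)\\
&\quad-y^2(14+32x-592x^2)-40y^3,\\
s_7&=-3x+18x^2-15x^3-y(54+61x-448x^2-1220x^3-32x^4+96x^5)\\
&\quad+y^2(96+604x+1024x^2-672x^3)+y^3(96+384x).
\end{align*}
We lower the order of the pole by subtracting an exact form. The system \eqref{ODE} gives
$$ t'=t(1+t)(2x-t),\qquad x'=t(x+x^2+y)-2y(1+2x), $$
$$ y'=2ty(1+2x)-4y(x+x^2+y),\qquad(\log T^2V)'=-3t^2+(2+12x)t+4x-12y. $$
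For a polynomial $g(x,y)$ we therefore have
$$ T^2V\,\Big(\frac{t^lg}{T^2V}\Big)'=(3-l)\,t^{l+2}g+t^{l+1}\cB_lg+t^l\cC_lg, $$
where
\begin{align*}
\cB_l&=(2l-12)x-(l+2)+(x+x^2+y)\partial_x+2y(1+2x)\partial_y,\\
\cC_l&=(2l-4)x+12y-2y(1+2x)\partial_x-4y(x+x^2+y)\partial_y .
\end{align*}
Starting from $g_{-2}=g_{-1}=0$, define $g_0,\ldots,g_6$ by
$$ (7-m)\,g_m=126\,s_m+\cB_{11-m}\,g_{m-1}+\cC_{12-m}\,g_{m-2}. $$
This recursion yields
\begin{align*}
g_0&=18,\qquad g_1=90-39x,\qquad g_2=180-210x+21x^2-141y,\\
g_3&=180-450x+126x^2-y(174-816x),\\
g_4&=90-480x+306x^2-y(270-752x+2164x^2)+820y^2,\\
g_5&=18-255x+372x^2-9x^3-y(1176+6767x+14936x^2+3084x^3)\\
&\quad-y^2(2776+8340x),\\
g_6&=-54x+225x^2-36x^3-9x^4\\
&\quad-y(1533+4372x+4732x^2-11368x^3-4324x^4)\\
&\quad-y^2(3867+22216x-400x^2)-10100y^3,
\end{align*}
and then $126s_7+\cB_4g_6+\cC_5g_5=64S$. With $G=\sum_{m=0}^6 g_mt^{10-m}$ we obtain
$$ 63\,\omega-d\Big(\frac{G}{T^2V}\Big)=\frac{-64S\,t^5+O(t^4)}{T^2V}\,d\nu=\Big(\frac{64S}{t_2^2t_3^2v_2v_3}+O(t^{-1})\Big)\frac{dt}{t}. $$
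The residue of $dt/t$ at $P$ is $-1$.
\endproof

We will use three properties of $S$, which can be read off from \eqref{Spoly}. First, $S$ has coefficients in $\Z[\frac12]$ and degree six in each of its two arguments. Second,
\begin{equation}\label{S27}
(S/y)\big|_{x=-1,\,y=0}=-27 .
\end{equation}
Third, to first order in its first argument,
\begin{equation}\label{Sfirst}
S(\delta,t)=72t^4+118t^5+48t^6-\delta\big(\tfrac{153}2t^3+100t^4+2t^5-24t^6\big)+O(\delta^2).
\end{equation}

\section{The residue divisor}

In this section $N=11$ or $N\geq13$. These are the levels for which $X$ has positive genus.

\subsection{The Jacobian and newforms}\label{JacSec}

Let $J$ be the Jacobian of $X$. All newforms are normalized and of weight two, with arbitrary character, and we regard them as differentials $f=\sum a_m(f)u^m\,du/u$. If $f$ has level $M\mid N$ and $d\mid N/M$, we write $f^{(d)}$ for its pullback under the degeneracy map $\pi_d:X\to X_1(M)$, $u\mapsto u^d$.

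We recall the following from \cite{Rib}, and from \cite{Shi} in the CM case. Up to isogeny over $\Q$, the Jacobian is the product of its isotypic subvarieties $J_f$, indexed by the Galois orbits of newforms of level $M\mid N$. Each $J_f$ is isogenous to a product of copies of a $\Q$-simple variety $A_f$, one for each $d\mid N/M$, and ${\rm End}_\Q(A_f)\otimes\Q$ is the Hecke field of $f$. In particular, abelian subvarieties of $J$ defined over $\Q$ are stable under the Hecke operators of index prime to $N$. Over $\Qb$, the variety $A_f$ is isogenous to a power of a simple abelian variety, which we denote by $B_f$.

Differences of cusps are torsion in $J$, by the Manin--Drinfeld theorem. By Proposition~\ref{resprop}, the class of the residue divisor of $\omega$ is thus a nonzero rational multiple of
\begin{equation}\label{rclass}
\fr=\sum_{P\in Y,\ Q(P)=0}R(P)\otimes[P-\infty]\ \in\ \Qb\otimes_\Z J(\Qb).
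\end{equation}
Since $\omega$ is defined over $\Q$, we have $R(gP)=gR(P)$ for $g\in{\rm Gal}(\Qb/\Q)$. Hence $\fr$ is fixed by the diagonal Galois action.

\subsection{Ramification of the poles}\label{RamSec}

We choose a prime $p$, and define an integer $n$, as follows:
\begin{equation}\label{pchoice}
\begin{array}{lll}
N\text{ odd}:&\ \frac N2<p\leq\min\big(N-4,\frac{9N}{11}\big),&\quad n=\frac{N-p}2;\\[2mm]
N\text{ even}:&\ \frac{N+2}4<p\leq\frac N2-2,&\quad n=\frac N2-p .
\end{array}
\end{equation}
There is a prime between $x$ and $6x/5$ for every $x\geq25$, see \cite{Nag}. This provides $p$ for odd $N\geq51$ and for even $N\geq98$. For the remaining odd levels one of $7,11,17,23,29$ works, and for the remaining even levels one of $5,7,11,19,31$ works. In all cases
$$ p\geq5,\qquad p\nmid N,\qquad 2\leq n\leq p-2 . $$

Fix an embedding $\Qb\subset\Qb_p$, with valuation $\ord(p)=1$, and let $\cO=\Z_p[\mu_N]$. Let $I$ be the inertia group, and let $\psi:I\to\mu_n$ be the surjective character $\psi(g)=g(p^{1/n})/p^{1/n}$. If $\xi^n\in\cO$ has valuation one, then $g\xi=\psi(g)\xi$ for $g\in I$. We write $\xi\approx\xi'$ when $\ord(\xi/\xi'-1)>0$.

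The curve $X$ has good reduction at $p$. Each cusp is represented by a pair $(r,s)$ of order $N$ with $0\leq s\leq\frac12$. If $s=a/w$ in lowest terms, the Tate curve identifies its residue disc with $\{\ord(u)>0\}$, where now $u=q^{1/w}$. Up to roots of unity, $\alpha=u^a$ and $\beta^2=u^{w-2a}$. When $w=N$ there is only one cusp with the given $s$. It is a diamond translate of $\infty$, and we take $r=0$.

We say that a zero of $Q$ in $Y$ is of \emph{type I} if it lies in the disc of a cusp with $s=n/N$. We say that it is of \emph{type II} if $N$ is even and it lies in the disc of the cusp with $s=p/N$.

\begin{lem}\label{unram}
Every zero of $Q$ in $Y$ that is not of type I or II is fixed by $I$.
\end{lem}

\proof By the $q$-expansion principle, $Z_0$ is a modular form over $\cO$. Pass to the \'etale cover of $Y_\cO$ on which the $2$-torsion is labelled. By \eqref{classical} the $Z_a$ are sections of the Hodge bundle there. Their differences vanish nowhere, because the section of order $N$ stays disjoint from the $2$-torsion. The Serre derivative is defined over $\Z[\frac16]$, see \cite{Katz}. By \eqref{Serre}, at a zero of $Z_i$ on the special fibre we have $\vartheta Z_i=\Pi'(Z_i)\neq0$. Thus $Q$ has simple zeros on the special fibre of $Y$. By Hensel's lemma, every zero that does not reduce to a cusp is unramified.

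At a cusp with $s=0$, each $Z_a$ is a power of $q^{1/2}$ times a unit of $\cO[[q^{1/2}]]$, by \eqref{Zexp0}. The same holds for $s=\frac12$, where the $Z_a$ are merely permuted. These punctured discs contain no zeros. For $0<s<\frac12$, the expansions \eqref{Zexp} show that the disc contains zeros only if $s$ or $s-\frac12$ has positive valuation. By \eqref{pchoice}, the first case occurs only for $N$ even and $s=p/N$, and the second only for $s=n/N$.
\endproof

\begin{lem}\label{typeI}
Consider a cusp with $s=n/N=a/w$. Its disc contains exactly $a$ zeros of $Q$. In a coordinate $\tilde u\in u+u^2\cO[[u]]$, they are the solutions of $\tilde u^a=c$, where $c\in\cO$ has valuation one. At each of them $\ord R(P)=\ord(\beta^2)>0$.
\end{lem}

\proof Here $\ord(s-\frac12)=1$, and $Z_2,Z_3$ are units on the disc. The equation $Z_1=0$ reads $L(-\alpha,\beta)=s-\frac12$. Its left side is $u^a$ times a unit of $\cO[[u]]$, and $p\nmid a$. This proves the first two assertions.

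At a zero we have $\ord(Z_0)=\ord(Z_0-Z_1)=\ord(\alpha)=1$ and $\ord(Z_2-Z_3)=\ord(\beta)$. Hence $\ord(v_2)=\ord(v_3)=1$ and $\ord(y)=2+\ord(\beta^2)$, and $(x,y)$ reduces to $(-1,0)$. By \eqref{S27} the quotient $S/y$ is a unit, and \eqref{Rdef} gives the valuation of $R(P)$.
\endproof

\begin{lem}\label{typeII}
Let $N$ be even. In a coordinate $\tilde u\in u+u^2\cO[[u]]$, the zeros of type II are the $2n$ solutions of $\tilde u^n=\pm c$, where $c\in\cO$ has valuation one. There are $R_m\in p^{-3}\cO$, with $\ord(R_{-1})=-2$, such that at all these zeros
$$ R(P)=\sum_{m\geq-2}R_m\,\tilde u(P)^{pm}. $$
\end{lem}

\proof Here $\alpha=u^p$, $\beta=u^n$, $\ord(s)=1$, and $Z_0,Z_1$ are units on the disc. The equation $L(b,\alpha)=-s$ has a unique solution $b(\alpha)\in s\,\cO[[\alpha^2]]^\times$. The zeros of $Z_2$ and of $Z_3$ are given by $\beta=b(\alpha)$ and $\beta=-b(\alpha)$. Write $b(\alpha)=c\,U(\alpha)^n$ with $U\in1+\alpha^2\cO[[\alpha^2]]$, and put $\tilde u=u/U(u^p)$. The two equations become $\tilde u^n=\pm c$.

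Substitute $\beta=\pm b(\alpha)$ in \eqref{Zexp}. For either sign, $Z_0$ and $Z_1$ become the same series in $\alpha$, and the nonvanishing member of $\{Z_2,Z_3\}$ becomes
$$ Z_*=L(-b,\alpha)-L(b,\alpha)\in s\,\cO[[\alpha^2]]^\times . $$
Put $t=Z_0/Z_*-1\in p^{-1}\cO[[\alpha]]^\times$, and note that $t_1\in\alpha\,\cO[[\alpha]]^\times$. Since $S$ has degree six in $t$, we get
$$ R=\frac{S(t_1,t)}{t_1^2\,t^2(1+t_1)(1+t)}\in p^{-3}\alpha^{-2}\cO[[\alpha]]. $$
Let $t_0$ be the constant term of $t$, and let $\eta=\alpha(1-c^2)/(s-\frac12)$, which is a unit multiple of $\alpha$. Then
$$ t_1=-2\eta\big(1-\eta+O(\eta^2)\big),\qquad 1+t=(1+t_0)\big(1-\eta+O(\eta^2)\big). $$
By \eqref{Sfirst}, the coefficient of $\eta^{-1}$ in $R$ is
$$ \frac{\big((7+2/t_0)S-2\partial_1S-(1+t_0)\partial_2S\big)(0,t_0)}{4t_0^2(1+t_0)}=\frac{t_0(9+8t_0)(1+6t_0)}{4(1+t_0)}. $$
This has valuation $-2$, because $\ord(t_0)=-1$ and $p\geq5$. Finally, $\tilde u^p\in\alpha+\alpha^3\cO[[\alpha]]$. Re-expanding $R$ in $\tilde u^p$ therefore preserves both the bound on the coefficients and the coefficient of index $-1$.
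\endproof

\subsection{Nonvanishing}

\begin{prop}\label{nonvan}
Let $A\subset J$ be an abelian subvariety defined over $\Q$. Then $\fr\notin\Qb\otimes A(\Qb)$ in each of the following cases.
\begin{enumerate}
\item $N$ is odd and $A\neq J$.
\item $N$ is even, and some cusp form $\varphi=(u+\cdots)\,du/u$ restricts to zero on $A$, where $\varphi$ is an eigenform of the diamond operators and has algebraic coefficients of nonnegative valuation.
\end{enumerate}
\end{prop}

\proof Suppose that $\fr\in\Qb\otimes A(\Qb)$, and let $\varphi$ be a cusp form with algebraic coefficients that restricts to zero on $A$. The $p$-adic abelian integral $\log_\varphi:J(\Qb_p)\to\Qb_p$ is a homomorphism that vanishes on $A$ and on torsion points. For $P$ in the disc of a cusp, $\log_\varphi[P-\infty]$ is obtained by integrating the expansion of $\varphi$ at that cusp term by term, see \cite{Col}. For a character $\chi$ of $I$ of finite order, put
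$$ \Lambda_\chi(P)=\int_I\chi(g)^{-1}\log_\varphi[gP-\infty]\,dg, $$
which is a finite average. We have $\Lambda_\chi(gP)=\chi(g)\Lambda_\chi(P)$. In particular, $\Lambda_\chi(P)=0$ unless the stabilizer of $P$ lies in $\ker\chi$. The map $\Lambda_\chi$ comes from a homomorphism on $J(\Qb)$ that vanishes on $A(\Qb)$. Hence, for every field automorphism $\lambda$ of $\Qb_p$,
\begin{equation}\label{relation}
\sum_PR(P)\,\lambda\big(\Lambda_\chi(P)\big)=0 .
\end{equation}
We will contradict this. Since $n<p-1$, we have $\ord(\xi^m/m)>\ord(\xi)$ whenever $m\geq2$ and $\ord(\xi)\geq1/n$. Consequently, for a series with integral coefficients,
\begin{equation}\label{tiny}
\int_0^\xi(u+\cdots)\,\frac{du}u\approx\xi\qquad\text{when }\ord(\xi)\geq1/n .
\end{equation}

\smallskip

(1) The space of cusp forms vanishing on $A$ is nonzero and is stable under the Hecke operators of index prime to $N$. We may thus take $\varphi=\sum_{d\mid N/M}\kappa_df^{(d)}\neq0$, with $f$ a newform of level $M\mid N$. Since $M\geq11$, all these $d$ satisfy $d\leq N/11\leq n$, so they are distinct modulo $n$. They are also prime to $n$, because $\gcd(n,N)=1$.

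The cusp with $s=n/N$ has $w=N$ and $a=n$. By Lemma~\ref{typeI}, the zeros of type I form a single orbit $IP_0$ of size $n$, and $\ord R(P_0)=p/n$. At this cusp $\varphi$ has the same expansion as at $\infty$, up to a root of unity. Let $\xi=\tilde u(P_0)$, and choose $d_0$ so that $\kappa_{d_0}\xi^{d_0}$ has minimal valuation. By \eqref{tiny}, up to that root of unity,
$$ \log_\varphi[gP_0-\infty]=\sum_d\kappa_d\,\psi(g)^d\xi^d+\big(\text{terms of valuation}>\ord(\kappa_{d_0}\xi^{d_0})\big). $$
For $\chi=\psi^{d_0}$ it follows that $\Lambda_\chi(P_0)\neq0$. Both $d_0$ and $p$ are prime to $n$, so there is a field automorphism $\lambda$, not necessarily continuous, with $\lambda\circ\chi=\psi^{-p}$. By Lemma~\ref{unram} only the orbit $IP_0$ contributes to \eqref{relation}, whose left side becomes
$$ \lambda\big(\Lambda_\chi(P_0)\big)\sum_{g\in I/\ker\psi}\psi(g)^{-p}\,gR(P_0). $$
Since $\ord R(P_0)=p/n$, we have $gR(P_0)\approx\psi(g)^pR(P_0)$. The last sum is thus $\approx nR(P_0)$, and is nonzero.

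\smallskip

(2) Take $\chi=\psi$, and let $\lambda\in{\rm Gal}(\Qb_p/\Q_p)$ be a lift of Frobenius. It preserves valuations and acts on $\mu_{2n}$ by $\zeta\mapsto\zeta^p$.

Consider first the zeros of type I. We have $\gcd(n,N)=\gcd(n,2)$. If $n$ is even, then $a=n/2$. Inertia acts on these zeros through $\psi^2$, so $\Lambda_\psi$ vanishes on them. If $n$ is odd, then $w=N$ and $a=n$. By \eqref{tiny} and Lemma~\ref{typeI}, their terms in \eqref{relation} have positive valuation.

The zeros of type II form two orbits, $\tilde u\in\mu_n\xi_+$ and $\tilde u\in\mu_n\xi_-$, with $\xi_+/\xi_-\in\mu_{2n}$. Let $P_\pm$ be the points with $\tilde u=\xi_\pm$. Their cusp has $w=N$, so \eqref{tiny} gives $\Lambda_\psi(P_\pm)\approx\epsilon\,\xi_\pm$, with the same root of unity $\epsilon$ for both signs. By Lemma~\ref{typeII}, the orbit of $P_\pm$ contributes
$$ \lambda\big(\Lambda_\psi(P_\pm)\big)\sum_{\zeta\in\mu_n}\zeta^p\sum_{m\geq-2}R_m(\zeta\xi_\pm)^{pm}=n\,\lambda\big(\Lambda_\psi(P_\pm)\big)\sum_{m\equiv-1\ ({\rm mod}\ n)}R_m\xi_\pm^{pm}. $$
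In the last sum, the term $m=-1$ has valuation $-2-p/n$. All the others have $m\geq n-1$, and so have valuation at least $p-3-p/n$. The contribution is therefore
$$ \approx n\,\lambda(\epsilon)\,R_{-1}\,\lambda(\xi_\pm)\,\xi_\pm^{-p}. $$
This expression is the same for the two signs, by the action of $\lambda$ on $\mu_{2n}$. As $p$ is odd, the sum of the two contributions has valuation $-2-(p-1)/n<0$. By Lemma~\ref{unram} there are no further terms, so \eqref{relation} fails.
\endproof

\section{The motives}

\subsection{Periods of $1$-motives}

We work with $1$-motives $\m=[\Z^l\to G]$ over $\Qb$, up to isogeny, see \cite{Del}, \cite{HW}. Here $G$ is an extension of an abelian variety $B$, the \emph{abelian part} of $\m$, by a torus $\cT$. This extension is classified by a homomorphism $X^*(\cT)\to B^\vee(\Qb)$, functorially in $\m$. A \emph{period} of $\m$ is the pairing $\langle\xi,\delta\rangle$ of a de Rham cohomology class $\xi$ over $\Qb$ with a rational homology class $\delta$. We use the following form of the analytic subgroup theorem.

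\begin{thm}[{\cite[Chapter 9]{HW}}]\label{AST}
If $\langle\xi,\delta\rangle=0$, there is a sub-$1$-motive $\m_1\subset\m$ whose homology contains $\delta$ and on which $\xi$ restricts to zero.
\end{thm}

A $1$-motive is mixed Tate when its abelian part is zero. The periods of such $1$-motives are the numbers
\begin{equation}\label{Baker}
c_0+c_1\log x_1+\cdots+c_l\log x_l,\qquad c_j\in\Qb,\quad x_j\in\Qb^\times,
\end{equation}
with arbitrary branches of the logarithm. Let $x$ be a period of some $1$-motive. We say that a simple abelian variety $B$ over $\Qb$ \emph{occurs in} $x$ if it is an isogeny factor of the abelian part of every $1$-motive having $x$ as a period. This property does not change if we add an algebraic number to $x$, or multiply $x$ by a nonzero algebraic number.

\smallskip

Let $\Sigma\subset X(\Qb)$ be a finite set, disjoint from the closure of $\gamma$, that contains the poles of the differential under consideration. The motive
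$$ \m_\Sigma=H_1(X\smallsetminus\Sigma,\{0,\infty\}) $$
is the $1$-motive $[\Z\to G_\Sigma]$, where $G_\Sigma$ is the generalized Jacobian. Its abelian part is $J$. The characters of its torus are the divisors of degree zero supported on $\Sigma$, and the classifying homomorphism sends a divisor to its class in $J\simeq J^\vee$, up to sign. The restriction of a differential to the torus is its residue divisor.

By the Manin--Drinfeld theorem, the quotient $[\Z\to J]$ of $\m_\Sigma$ splits up to isogeny. We obtain a morphism
\begin{equation}\label{MD}
\m_\Sigma\longrightarrow[0\to J].
\end{equation}
It sends $\gamma$ to the winding element $e\in H_1(J,\Q)$, the class over which every cusp form has the same integral as over $\gamma$. Let $e_f$ be the component of $e$ in $H_1(J_f,\Q)$. Since $\int_\gamma f^{(d)}=-L(f,1)$, we have $e_f\neq0$ if and only if some Galois conjugate of $f$ has nonzero $L$-value at $1$.

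\subsection{The abelian part}

\begin{thm}\label{mainthm}
Let $N\geq3$.
\begin{enumerate}
\item If a simple abelian variety occurs in some $a_{2n}(\cH_N)$, then it is isogenous to $B_f$ for a newform $f$ of level dividing $N$ with $L(f,1)\neq0$.
\item Conversely, let $f$ be a newform of level $M\mid N$ with $L(f,1)\neq0$. Suppose that $N$ is odd, or that $N=M$, or that $N=2M$ with $M$ odd. Then $B_f$ occurs in $a_6(\cH_N)$.
\end{enumerate}
\end{thm}

\proof (1) Let $J_e$ be the sum of the $J_f$ with $e_f\neq0$. The kernel of the composite $\m_\Sigma\to[0\to J]\to[0\to J/J_e]$ has abelian part $J_e$, and its homology contains $\gamma$. By Proposition~\ref{periodprop}, $a_{2n}(\cH_N)$ is one of its periods.

\smallskip

(2) Suppose that $B_f$ does not occur. By Proposition~\ref{a6prop}, we can write $\int_\gamma\omega=\langle\xi',\delta'\rangle$ for a $1$-motive $\m'$ whose abelian part $B'$ has no factor $B_f$. Apply Theorem~\ref{AST} to $\m_\Sigma\times\m'$, with the classes $(\omega,-\xi')$ and $(\gamma,\delta')$. We get a submotive $\m_1$, with abelian part $B_1\subset J\times B'$. Let $C$ be the $B_f$-isotypic part of $B_1$. It projects to zero in $B'$, so $C\subset J$. It has the following two properties.

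First, the image of $\m_1$ under \eqref{MD} is the projection of $B_1$ to $J$, and the homology of this image contains $e$. Hence $H_1(C,\Q)$ contains the $B_f$-isotypic component of $e$.

Second, $(\omega,-\xi')$ restricts to zero on the torus of $\m_1$. By functoriality of the classifying homomorphisms, the element of $\Qb\otimes(J\times B')^\vee(\Qb)$ that it defines maps to zero in $\Qb\otimes B_1^\vee(\Qb)$. Restricting further to $C$, we find that $\fr$ maps to zero in $\Qb\otimes C^\vee(\Qb)$.

Since $\fr$ is Galois invariant, the second property holds for every Galois conjugate of $C$. It therefore holds for their sum $C'$, which is defined over $\Q$. Thus
$$ \fr\in\Qb\otimes A(\Qb), $$
where $A$ is the complement of $C'$ with respect to the principal polarization. The subvariety $C'$ is stable under the projector onto $J_f$, so by the first property $H_1(C',\Q)$ contains $e_f\neq0$. In particular $A\neq J$. For odd $N$ this contradicts Proposition~\ref{nonvan}(1).

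If $N=M$ is even, then $J_f$ is $\Q$-simple, so $J_f\subset C'$. Hence $f$ vanishes on $A$, which contradicts Proposition~\ref{nonvan}(2).

Finally let $N=2M$ with $M$ odd, and regard $A_f$ as a subvariety of the Jacobian of $X_1(M)$. Let $K$ be the identity component of the kernel of $\pi_{1*}-\pi_{2*}$ on $J_f$. It is isogenous to $A_f$, and hence $\Q$-simple. Both degeneracy maps preserve the imaginary axis, so $e_f\in H_1(K,\Q)$. It follows that $K\subset C'$. Therefore $A$ lies in the sum of $(\pi_1^*-\pi_2^*)A_f$ and the isotypic subvarieties other than $J_f$. The form $\varphi=f^{(1)}+\kappa f^{(2)}$ thus vanishes on $A$ as soon as $\pi_{1*}\varphi=\pi_{2*}\varphi$.

The maps $\pi_1,\pi_2$ have degree three. The two mixed composites $\pi_{1*}\pi_2^*$ and $\pi_{2*}\pi_1^*$ are the Hecke operator at $2$ and its adjoint, in some order. They act on $f$ by complex conjugate numbers $c$ and $\bar c$, with $|c|\leq2\sqrt2<3$. The condition on $\varphi$ is then $\kappa=(3-\bar c)/(3-c)$. Replacing $f$ by its complex conjugate newform leaves $J_f$ unchanged and inverts $\kappa$. We may therefore assume $\ord(\kappa)\geq0$, and Proposition~\ref{nonvan}(2) again gives a contradiction.
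\endproof

\begin{cor}\label{ellcor}
An elliptic curve $E$ over $\Q$ of conductor $N$ with $L(E,1)\neq0$ occurs in $a_6(\cH_N)$. Every elliptic curve over $\Q$ occurs in $a_6(\cH_N)$ for some $N$.
\end{cor}

\proof The first assertion follows from Theorem~\ref{mainthm} and modularity \cite{BCDT}. Every $E$ has a quadratic twist whose $L$-function does not vanish at $1$, see \cite{BFH}, and this twist is isomorphic to $E$ over $\Qb$.
\endproof

\subsection{The mixed Tate range}

\begin{lem}\label{exists}
Let $M=11$ or $M\geq13$, and suppose that $M\leq36$ or $M\not\equiv2\pmod4$. Then there is a newform $f$ of level $M$ with $L(f,1)\neq0$.
\end{lem}

\proof For $M\leq36$, the genus formula for $X_1(M)$ shows that newforms of level $M$ exist. All of them have $L(f,1)\neq0$, by the computation in the proof of \cite[Theorem~3.1]{DEHMZ}.

Let $M\geq37$ have $k$ distinct prime factors. For each prime $\ell\mid M$, choose a generator $d_\ell$ of the cyclic kernel of $(\Z/M)^\times\to(\Z/(M/\ell))^\times$. Put $\theta=\prod_\ell(1-\langle d_\ell\rangle)$. As $M\not\equiv2\pmod4$ and $M>12$, there is an even primitive character modulo $M$. Hence $\theta$ is nonzero in the group ring of $(\Z/M)^\times/\pm1$. It annihilates all forms with imprimitive character, so its image on cusp forms is spanned by newforms of level $M$.

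Suppose that all these newforms have $L(f,1)=0$. Then every cusp form has integral zero over the chain $\theta\gamma$ on $X_1(M)$. By Abel's theorem, the divisor $\theta((\infty)-(0))$ is principal. The diamond operators act freely on the disjoint orbits of $0$ and $\infty$, so this divisor is nonzero. We obtain a nonconstant function of degree at most $2^k$. On the other hand, by \cite{Abr} every such function has degree at least
$$ \frac7{800}\cdot\frac{M^2}2\prod_{\ell\mid M}(1-\ell^{-2}). $$
For $k=1$ the product is at least $3/4$. For $k=2$ it is at least $2/3$, and $M\geq38$. For $k\geq3$ it is at least $6/\pi^2$, and $M\geq60\cdot7^{k-3}$. In each case the bound exceeds $2^k$, a contradiction.
\endproof

\begin{thm}\label{Tatethm}
If $3\leq N\leq10$ or $N=12$, then every coefficient $a_{2n}(\cH_N)$ is a period of a mixed Tate $1$-motive. For every other $N\geq 3$, the coefficient $a_6(\cH_N)$ is not of the form \eqref{Baker}. In particular it is transcendental.
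\end{thm}

\proof In the first case $X$ has genus zero, so $\m_\Sigma$ is mixed Tate. In the second case, take $M=N/2$ if $N>36$ and $N\equiv2\pmod4$, and take $M=N$ otherwise. Lemma~\ref{exists} provides a newform $f$ of level $M$ with $L(f,1)\neq0$. By Theorem~\ref{mainthm}, the variety $B_f$ occurs in $a_6(\cH_N)$.
\endproof

The first non-Tate case is the instanton $\cH_{11}$, with cone angle $2\pi/9$. The abelian variety that occurs there is the elliptic curve $X_1(11)$, with equation $y^2+y=x^3-x^2$.

\medskip

\begin{rem}\label{conerem}{\rm
For odd $N$ the isotropy groups of $\cH_N$ have odd order, so the orbifold is spin. The coefficients of ${\rm Tr}(e^{-\varepsilon D^2})$ differ from \eqref{a2n} by the fixed point contributions of the singular $\R\P^2$, see \cite[Chapter~6]{BGV}. This surface is homogeneous and has area $2\pi N/(N-2)$. Each contribution is this area divided by $4\pi$, times a polynomial with cyclotomic coefficients in the jets of the curvature along the surface. These jets are algebraic by \eqref{Zexp}, so the contributions are algebraic. Theorems~\ref{mainthm} and~\ref{Tatethm} therefore hold for the full coefficients of the heat trace. The same proofs apply, for every $N$, to the scalar Laplacian.}
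\end{rem}

\medskip

\begin{rem}\label{limits}{\rm
Two questions are not settled here. For even $N$ we have not shown that all the oldforms allowed by Theorem~\ref{mainthm}(1) actually occur. Also, our results compare $a_6(\cH_N)$ with periods of $1$-motives. They do not exclude a numerical coincidence with mixed Tate periods of higher weight, such as multiple zeta values. That would require a case of the period conjecture beyond Theorem~\ref{AST}.}
\end{rem}

\end{document}
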